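\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{times}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\newcommand{\prob}[1]{\textsc{#1}}
\newcommand{\miss}{\mathsf{miss}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{The Complexity of End-Vertex Problems on Cocomparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the end-vertex problem (\prob{EVP}) of Corneil, K\"ohler, and Lanlignel [DAM 2010], which asks whether a graph search paradigm can visit a prescribed vertex last. Several algorithms for asteroidal triple-free (AT-free) graphs and cocomparability graphs are built on such vertices, but the complexity of the problem on these two classes has been open. We determine it on cocomparability graphs for all six standard paradigms: the problem is NP-complete for BFS, LBFS, LDFS, MCS, and MNS, and is polynomial-time solvable for DFS. The five hardness results carry over to AT-free graphs. For LBFS, hardness holds even on simple-triangle graphs, a subclass of trapezoid graphs, whereas for BFS we give a polynomial-time dynamic programming algorithm on all trapezoid graphs. The proofs rest on two ways of cutting a search ordering into consecutive pieces, which we call layers and rounds.
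\end{abstract}

\section{Introduction}

Many graph algorithms begin by ordering the vertices with a graph search. Six paradigms are standard: breadth-first search (BFS), depth-first search (DFS), their lexicographic versions (LBFS and LDFS), maximum cardinality search (MCS), and maximal neighborhood search (MNS)~\cite{CK08,RTL76,TY84}. They are particularly effective on asteroidal triple-free (AT-free) graphs and on the subclass of cocomparability graphs, where the last vertex of a search marks an extremity of the graph. For example, the last vertices of two successive runs of LBFS on a connected AT-free graph, the second starting where the first stopped, form a dominating pair~\cite{COS99}. The last vertex of an LBFS on a cocomparability graph is a source in some transitive orientation of the complement~\cite{HMPV00}, and LDFS yields minimum path covers of cocomparability graphs~\cite{CDH13}. Corneil, K\"ohler, and Lanlignel~\cite{CKL10} introduced the end-vertex problem in order to understand which vertices can come last. They proved that for LBFS it is NP-complete on weakly chordal graphs and efficiently solvable on interval graphs.

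The other paradigms were taken up by Charbit, Habib, and Mamcarz~\cite{CHM14}, Kratsch, Liedloff, and Meister~\cite{KLM15}, Beisegel~et~al.~\cite{BDK19}, and Rong~et~al.~\cite{RCWW22}. It is now known that all six problems are NP-complete on weakly chordal graphs, that all six are polynomial-time solvable on interval graphs, and that on split graphs the problem is NP-complete for DFS and polynomial-time solvable for the other five (see~\cite{RCWW22}). Much less is known about AT-free graphs that are not interval graphs. Gorzny and Huang~\cite{GH17,GH20} gave polynomial-time algorithms for LBFS, BFS, DFS, and MNS on bipartite AT-free graphs, and Scheffler~\cite{Sch25} extended the result for LBFS to chordal bipartite graphs. An overview can be found in~\cite{Gor22}. To the best of our knowledge, the complexity on cocomparability graphs and on AT-free graphs has not been determined for any of the six paradigms.

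We settle all six cases on cocomparability graphs. The outcome is the reverse of that on split graphs: the problem is NP-complete for LBFS, BFS, MCS, MNS, and LDFS (Theorems~\ref{thm-lbfs}--\ref{thm-ldfs}), and is polynomial-time solvable for DFS (Theorem~\ref{thm-dfs}). It follows that the first five problems are NP-complete on AT-free graphs. Two of the reductions produce much more restricted graphs. For MCS, they are co-bipartite. For LBFS, they are simple-triangle graphs, that is, incomparability graphs of the intersection of one interval order with one linear order. These graphs are trapezoid graphs and hence weakly chordal, so we strengthen the hardness result of~\cite{CKL10} and show that, unless P${}={}$NP, their positive result does not survive the addition of a single linear order. In contrast, we solve the problem for BFS in polynomial time on $d$-trapezoid graphs for every fixed~$d$ (Theorem~\ref{thm-dp}). Already for $d=2$ this covers interval graphs, bipartite AT-free graphs, and permutation graphs.

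For BFS and LBFS we work with distance layers. The order of one layer controls the order of the next, so that a sequence of cliques can evaluate a formula. For MCS, MNS, and LDFS we instead cut the ordering greedily into cliques, called rounds, and design partial orders in which the first rounds have to encode a solution.

\section{Preliminaries}

This section fixes our notation and states the known results that we use. We write $[i]=\{1,\dots,i\}$, and $A\sd B$ for the symmetric difference of two sets.

\subsection{Graphs}

All graphs are finite and simple, and~$n$ is the number of vertices of the graph~$G$ under discussion. We write $N(v)$ for the set of neighbors of~$v$ in~$G$, and $N(W)=\bigcup_{v\in W}N(v)$. The letter~$H$ always denotes the complement of~$G$. Neighbors in~$H$ are called \emph{$H$-neighbors}, and $N_H(v)$ is the set of $H$-neighbors of~$v$. If~$H$ is bipartite,~$G$ is \emph{co-bipartite}. Note that~$G$ is connected whenever~$H$ is disconnected.

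\subsection{Cocomparability Graphs}

The \emph{incomparability graph} of a strict partial order~$\prec$ joins two distinct elements exactly when they are incomparable. The graphs arising in this way are the \emph{cocomparability graphs}, and a suitable order can be computed from the graph in polynomial time~\cite{HMPV00}. A graph is \emph{AT-free} if it has no three pairwise nonadjacent vertices such that every two are joined by a path avoiding the neighborhood of the third.

Suppose that every vertex~$v$ has~$d$ closed intervals $[l_h(v),r_h(v)]$, $h\in[d]$, and let $u\prec v$ if $r_h(u)<l_h(v)$ for all $h\in[d]$. The incomparability graph of this order is a \emph{$d$-trapezoid graph}. The cases $d=1$ and $d=2$ give the \emph{interval graphs} and the \emph{trapezoid graphs}. If $d=2$ and the second interval of every vertex is a single point, we obtain the \emph{simple-triangle graphs}~\cite{CKa87}. We then call the first interval the \emph{base} and the point the \emph{apex}. If the bases are points too, we obtain the \emph{permutation graphs}. The following inclusions are well known~\cite{BLS99}:
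\[
\text{interval}\subset\text{simple-triangle}\subset\text{trapezoid}\subset\text{cocomparability}\subset\text{AT-free}.
\]

\begin{lemma}[\cite{DDKS92}]
\label{lem-bump}
Let~$G$ be the incomparability graph of a partial order~$\prec$. If~$G$ has a Hamiltonian path, then it has one whose vertex sequence is a linear extension of~$\prec$. Whether~$G$ has a Hamiltonian path can be decided in polynomial time.
\end{lemma}

\subsection{Graph Search Paradigms}

We describe the paradigms by comparing unvisited vertices, as in~\cite{CDHMM16}. At any moment of a search, let $\miss(v)$ be the set of visited $H$-neighbors of an unvisited vertex~$v$. An unvisited vertex~$u$ \emph{beats} an unvisited vertex~$v$ under the following conditions.
\begin{description}
\item[BFS (DFS):] $u$ has a visited neighbor that is earlier (later) than all visited neighbors of~$v$.
\item[LBFS (LDFS):] $\miss(u)\neq\miss(v)$, and the earliest (latest) vertex of $\miss(u)\sd\miss(v)$ belongs to $\miss(v)$.
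\item[MCS:] $|\miss(u)|<|\miss(v)|$.
\item[MNS:] $\miss(u)\subsetneq\miss(v)$.
\end{description}
In each step, the search visits an arbitrary unbeaten vertex. Such a vertex exists because each of these relations is a strict partial order. The orderings that a paradigm~$\mathcal S$ can produce are the \emph{$\mathcal S$-orderings}, and their last vertices are the \emph{$\mathcal S$-end vertices}. Every LBFS ordering is a BFS ordering, and every MCS ordering is an MNS ordering.

\subsection{The End-Vertex Problem}

For each paradigm~$\mathcal S$ we consider the following problem.
\begin{center}
{\small
\begin{tabular}{lp{0.75\textwidth}}
\toprule
\multicolumn{2}{l}{\prob{EVP}-$\mathcal S$}\\ \midrule
\textbf{Given:} & A connected graph~$G$ with at least two vertices, and a vertex~$t$.\\
\textbf{Question:} & Is~$t$ an $\mathcal S$-end vertex of~$G$?\\ \bottomrule
\end{tabular}}
\end{center}
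An ordering can be checked in polynomial time, so all six problems are in NP. For DFS we use the following characterization.

\begin{lemma}[\cite{KLM15}]
\label{lem-klm}
A vertex~$t$ of a connected graph~$G$ is a DFS-end vertex if and only if~$G$ has a path that ends at~$t$ and contains all vertices of $N(t)$.
\end{lemma}

We reduce from three NP-complete problems~\cite{GJ79}. The first is \prob{3-SAT}. The second is \prob{Monotone 3-SAT}, where each clause has at most three literals, and these are all positive or all negative. The third is \prob{Set Splitting}, which asks whether a finite set can be partitioned into two parts that both meet every member of a given family of subsets.

\section{Layers and Rounds of Search Orderings}

In this section we establish the structural facts behind the reductions and the algorithms. Let~$G$ be a connected graph with at least two vertices, and let $s\in V(G)$. The \emph{layer}~$L_i$ consists of the vertices at distance~$i$ from~$s$, and~$L_k$ is the last nonempty layer. A BFS ordering starting with~$s$ lists the layers one after another. For $v\in L_i$ with $i\geq1$, let
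\[M(v)=L_{i-1}\setminus N(v).\]

The start of a breadth-first search can be prescribed by a standard device (cf.~\cite{CHM14,CKL10}). Let~$G^+$ be obtained from~$G$ by attaching to~$s$ a pendant path with $2k+1$ new vertices.

\begin{lemma}
\label{lem-start}
Let $\mathcal S$ be BFS or LBFS. A vertex $t\in L_k$ is an $\mathcal S$-end vertex of~$G^+$ if and only if some $\mathcal S$-ordering of~$G$ starts with~$s$ and ends with~$t$.
\end{lemma}

\begin{proof}
A search of~$G^+$ from the far end of the pendant path walks to~$s$, and can then follow any $\mathcal S$-ordering of~$G$ that starts with~$s$. Conversely, consider an $\mathcal S$-ordering of~$G^+$ that ends with~$t$. Every vertex of~$G$ is within distance~$2k$ of~$t$, and is at distance at least $2k+1$ from the far end of the path. So the ordering starts with a new vertex, and~$s$ is the first visited vertex of~$G$. No other vertex of~$G$ is adjacent to a new vertex. Hence the new vertices do not affect comparisons within $V(G)\setminus\{s\}$, and the restriction of the ordering to $V(G)$ is an $\mathcal S$-ordering of~$G$.
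\end{proof}

\begin{property}
\label{ppt-lex}
Let $u,v\in L_i$ with $i\geq 1$ and $M(u)\neq M(v)$. In an LBFS ordering starting with~$s$, the vertex~$u$ precedes~$v$ if and only if the earliest vertex of $M(u)\sd M(v)$ belongs to~$M(v)$.
\end{property}

\begin{proof}
When the first of~$u$ and~$v$ is about to be visited, the layers $L_0,\dots,L_{i-1}$ form a prefix of the visited sequence. Neither vertex has a neighbor in $L_0\cup\dots\cup L_{i-2}$. Hence $\miss(u)\sd\miss(v)$ and $M(u)\sd M(v)$ have the same earliest vertex, and this vertex decides which of~$u$ and~$v$ beats the other.
\end{proof}

\begin{definition}[Clique Chain]
The graph~$G$ is a \emph{clique chain} rooted at~$s$ if each of the layers $L_0,\dots,L_k$ is a clique.
\end{definition}

A clique chain is specified by its layers and the sets $M(v)$, each of which may be any proper subset of the preceding layer. If~$G$ is a clique chain rooted at~$s$, then~$G^+$ is a clique chain rooted at the far end of the pendant path.

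\begin{property}
\label{ppt-chain}
Every clique chain is a cocomparability graph.
\end{property}

\begin{proof}
Let $u\prec v$ if~$u$ and~$v$ are nonadjacent and~$u$ is in an earlier layer. Any two nonadjacent vertices are then comparable. If $u\prec v\prec w$, the layers of~$u$ and~$w$ are at least two apart, so $u\prec w$.
\end{proof}

The next lemma gives a sufficient condition for a clique chain to be a simple-triangle graph. Prefixes and suffixes of orderings are treated as sets and may be empty.

\begin{lemma}
\label{lem-triangle}
Let~$G$ be a clique chain and let $X\subseteq V(G)$. For each~$i$, let~$\rho_i$ be an ordering of~$L_i$ and let~$\tau_i$ be an ordering of $L_i\cap X$. Suppose that for every $i\geq1$ and $v\in L_i$ we have $M(v)=P(v)\setminus Q(v)$, where $P(v)$ is a prefix of~$\rho_{i-1}$, $Q(v)$ is a suffix of~$\tau_{i-1}$, and $Q(v)=\emptyset$ if $v\in X$. Then~$G$ is a simple-triangle graph.
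\end{lemma}

\begin{proof}
Let $K=n+1$. For $v\in L_i$, let $\rho(v)\in[n]$ be its position in~$\rho_i$ and, if $v\in X$, let $\tau(v)\in[n]$ be its position in~$\tau_i$. Put $p(v)=|P(v)|$ and $q(v)=|L_{i-1}\cap X|-|Q(v)|$, where $p(s)=q(s)=0$. We give~$v$ the base
\[\bigl[(i-1)K+p(v)+\tfrac12,\; iK+\rho(v)\bigr].\]
Its apex is $iK+\tau(v)$ if $v\in X$, and $(i-1)K+q(v)+\frac12$ otherwise.

All bases of~$L_i$ contain the point~$iK$, so~$L_i$ is represented as a clique. All coordinates used for~$L_i$ lie strictly between $(i-1)K$ and $(i+1)K$, so vertices whose layers are at least two apart are comparable.

Now let $u\in L_i$ and $v\in L_{i+1}$. The base of~$v$ contains $(i+1)K$, so $v\not\prec u$. The base of~$u$ is to the left of the base of~$v$ if and only if $\rho(u)\leq p(v)$, that is, $u\in P(v)$. We claim that the apex of~$u$ is to the left of the apex of~$v$ if and only if $u\notin Q(v)$. If $u\notin X$, both statements are true, since~$iK$ separates the two apexes. If $v\in X$, both are true, since $(i+1)K$ separates the apexes. If $u\in X$ and $v\notin X$, both are equivalent to $\tau(u)\leq q(v)$. Therefore $u\prec v$ if and only if $u\in M(v)$.
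\end{proof}

We next characterize the BFS orderings with prescribed first and last vertices in an arbitrary connected graph. Fix $t\in L_k$. The \emph{shadow} $\sh(u)$ of $u\in L_i$ is the set of vertices of~$L_k$ at distance $k-i$ from~$u$. For $p\in L_i$ with $i<k$, let
\[
\gain(p)=\bigcup\{\sh(u) : u\in N(p)\cap L_{i+1},\ t\notin\sh(u)\}.
\]

\begin{lemma}
\label{lem-bfs}
Some BFS ordering of~$G$ starts with~$s$ and ends with~$t$ if and only if there is a shortest $s$-$t$ path $(p_0,\dots,p_k)$ such that $\gain(p_0)\cup\dots\cup\gain(p_{k-1})=L_k\setminus\{t\}$.
\end{lemma}

\begin{proof}
In a BFS ordering starting with~$s$, let $f(v)$ be the earliest neighbor of $v\neq s$. It lies in the layer before that of~$v$. By the definition of BFS, if $f(u)$ precedes $f(v)$ then~$u$ precedes~$v$, and two unvisited vertices with the same value of~$f$ are either both beaten or both unbeaten.

For the forward direction, let $p_k=t$ and $p_{i-1}=f(p_i)$ for $i\in[k]$. Then~$p_i$ is the earliest vertex of~$L_i$ whose shadow contains~$t$. This is clear for $i=k$, and we proceed by downward induction. If some $u\in L_{i-1}$ with $t\in\sh(u)$ preceded~$p_{i-1}$, then a neighbor $u'\in L_i$ of~$u$ with $t\in\sh(u')$ would precede~$p_i$, a contradiction.

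Now let $z\in L_k\setminus\{t\}$, and put $z_k=z$ and $z_{i-1}=f(z_i)$. Let~$i$ be the least index with $z_i\neq p_i$. If~$p_i$ preceded~$z_i$, then~$p_j$ would precede~$z_j$ for all $j\geq i$, and~$t$ would not be last. So~$z_i$ precedes~$p_i$, and thus $t\notin\sh(z_i)$. Since~$z_i$ is adjacent to $z_{i-1}=p_{i-1}$, we get $z\in\sh(z_i)\subseteq\gain(p_{i-1})$. No gain contains~$t$, so the equality holds.

For the backward direction, run BFS from~$s$, and break ties by preferring first the vertices whose shadows avoid~$t$, then the vertices of the given path, and then the rest. We show by induction that~$p_i$ is the earliest vertex of~$L_i$ whose shadow contains~$t$. This is clear for $i=0$. Let $i\geq1$ and let $u\in L_i$ with $t\in\sh(u)$. Then $t\in\sh(f(u))$, so $f(u)$ does not precede~$p_{i-1}$. In particular $f(p_i)=p_{i-1}$. By the tie-breaking rule,~$u$ does not precede~$p_i$, which completes the induction.

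Let $z\in L_k\setminus\{t\}$. There are $i\in[k]$ and $u\in N(p_{i-1})\cap L_i$ with $z\in\sh(u)$ and $t\notin\sh(u)$. The vertex $f(u)$ equals or precedes $p_{i-1}=f(p_i)$, so~$u$ precedes~$p_i$ by the tie-breaking rule. If a vertex of~$L_j$ with $j<k$ precedes $p_j=f(p_{j+1})$, then all its neighbors in~$L_{j+1}$ precede~$p_{j+1}$. Applying this along a shortest $u$-$z$ path shows that~$z$ precedes~$t$. Hence~$t$ is last.
\end{proof}

The paradigms MCS, MNS, and LDFS need not respect layers. For them we use a different partition.

\begin{definition}[Rounds]
The \emph{rounds} $R_1,R_2,\dots$ of an ordering of $V(G)$ are obtained by repeatedly removing the longest prefix that is a clique of~$G$. We write $\rd(v)=i$ if $v\in R_i$.
\end{definition}

\begin{property}
\label{ppt-round}
\begin{enumerate}
\item[(i)] In an MNS ordering,~$R_1$ is a maximal independent set of~$H$.
\item[(ii)] In an LDFS ordering, every vertex~$v$ has an $H$-neighbor in~$R_i$ for every $i<\rd(v)$.
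\end{enumerate}
\end{property}

\begin{proof}
Suppose that $i<\rd(v)$ and~$v$ has no $H$-neighbor in~$R_i$. The first vertex~$w$ of~$R_{i+1}$ has an $H$-neighbor in~$R_i$, so $w\neq v$. Just before~$w$ is visited, $\miss(w)$ meets~$R_i$ and $\miss(v)$ does not. If $i=1$, then $\miss(v)=\emptyset$, and~$v$ beats~$w$ under MNS. For every~$i$, the set~$R_i$ consists of the most recently visited vertices, so~$v$ beats~$w$ under LDFS. Both statements follow.
\end{proof}

In other words, the rounds of an LDFS ordering form a first-fit (Grundy) coloring of~$H$.

\section{NP-Completeness Results for the \prob{EVP}}

In this section we prove the five hardness results, beginning with the two that use layers.

\subsection{LBFS and BFS}

In the reduction for LBFS, the first layer selects literals, the second copies the selection, the third evaluates the constraints, and the fourth checks all of the answers.

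\begin{theorem}
\label{thm-lbfs}
\prob{EVP-LBFS} is NP-complete on simple-triangle graphs.
\end{theorem}

\begin{proof}
Let~$\varphi$ be an instance of \prob{3-SAT} with clauses $C_1,\dots,C_m$, each having three literals, no two of them complementary. An \emph{occurrence} is a pair $(j,p)\in[m]\times[3]$, standing for the $p$-th literal of~$C_j$. A \emph{conflict} consists of two occurrences $(j,p)$ and $(j',p')$ with $j<j'$ whose literals are complementary. Call a set of occurrences \emph{good} if it contains an occurrence from every clause and does not contain both occurrences of any conflict. Then~$\varphi$ is satisfiable if and only if a good set exists.

Number the conflicts $m+1,\dots,q$, so that an index $e\in[q]$ refers to a clause if $e\leq m$ and to a conflict otherwise. For a sequence of sets $A_1,A_2,\dots$, write $A_{<j}=A_1\cup\dots\cup A_{j-1}$. We construct a clique chain~$G$ with $L_0=\{s\}$ and four further layers.

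\begin{description}
\item[Layer 1] is the union of the sets $A_j=\{a_{j,1},a_{j,2},a_{j,3},b_j\}$, $j\in[m]$. All of its vertices are adjacent to~$s$.

\item[Layer 2] is the union of sets $B_e$, $e\in[q]$. If $e\leq m$, then $B_e=\{x_e,y_e\}$ and
\[
M(x_e)=A_{<e}\cup\{a_{e,1},a_{e,2},a_{e,3}\},\qquad M(y_e)=A_{<e}\cup\{b_e\}.
\]
If~$e$ is the conflict of $(j,p)$ and $(j',p')$ with $j<j'$, then $B_e=\{x_e,y_e,x'_e,y'_e\}$ and
\begin{align*}
M(x_e)&=A_{<j}\cup\{a_{j,h}:h\leq p\},\\
M(y_e)&=A_{<j}\cup\{a_{j,h}:h<p\}\cup\{b_j\}.
\end{align*}
The sets $M(x'_e)$ and $M(y'_e)$ are defined in the same way from $(j',p')$.

\item[Layer 3] is the union of sets $D_e=\{w_e\}\cup V_e$, $e\in[q]$. If $e\leq m$, then $V_e=\{v_e\}$ and
\[
M(w_e)=B_{<e}\cup\{x_e\},\qquad M(v_e)=B_{<e}\cup\{y_e\}.
\]
If $e>m$, then $V_e=\{v_e,v'_e\}$ and
\begin{gather*}
M(w_e)=B_{<e}\cup\{x_e,x'_e\},\\
M(v_e)=B_{<e}\cup\{y_e,y'_e\},\qquad M(v'_e)=B_{<e}\cup\{x_e,y'_e\}.
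\end{gather*}

\item[Layer 4] is $\{t,z_1,\dots,z_q\}$, where
\begin{align*}
M(t)&=\{w_1,\dots,w_m\}\cup V_{m+1}\cup\dots\cup V_q,\\
M(z_e)&=\begin{cases}
M(t)\sd(D_e\cup\dots\cup D_m)&\text{if } e\leq m,\\
M(t)\sd(D_e\cup\dots\cup D_q)&\text{if } e>m.
\end{cases}
\end{align*}
\end{description}
Every set $M(v)$ is a proper subset of the preceding layer, so this defines a clique chain. The instance is $(G^+,t)$, and it can be constructed in polynomial time. We say that an ordering \emph{selects} the occurrence $(j,p)$ if~$a_{j,p}$ precedes~$b_j$.

\begin{claim}
\label{claim-good}
An LBFS ordering of~$G$ starting with~$s$ ends with~$t$ if and only if the set of occurrences that it selects is good.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-good}.}
We apply Property~\ref{ppt-lex} to layers 2, 3, and 4 in turn.

For $e\leq m$ we have $M(x_e)\sd M(y_e)=A_e$. Thus~$y_e$ precedes~$x_e$ if and only if the earliest vertex of~$A_e$ is not~$b_e$, that is, some occurrence of~$C_e$ is selected. Let~$e$ be the conflict of $(j,p)$ and $(j',p')$ with $j<j'$. Then $M(x_e)\sd M(y_e)=\{a_{j,p},b_j\}$, so~$y_e$ precedes~$x_e$ if and only if $(j,p)$ is selected. Likewise,~$y'_e$ precedes~$x'_e$ if and only if $(j',p')$ is selected. Moreover, $M(x_e)$ and $M(y_e)$ are proper subsets of~$A_{<j'}$, which is contained in $M(x'_e)$ and in $M(y'_e)$. Hence~$x_e$ and~$y_e$ both precede~$x'_e$ and~$y'_e$.

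For every $e\in[q]$ we have $M(w_e)\sd M(v_e)=B_e$, and the earliest vertex of~$B_e$ is~$x_e$ or~$y_e$. So~$w_e$ precedes~$v_e$ if and only if~$y_e$ precedes~$x_e$. For $e>m$ we also have $M(w_e)\sd M(v'_e)=\{x'_e,y'_e\}$, so~$w_e$ precedes~$v'_e$ if and only if~$y'_e$ precedes~$x'_e$. Consequently, for a clause~$e$, the vertex~$w_e$ is first in~$D_e$ exactly when some occurrence of the clause is selected. For a conflict~$e$, it is first in~$D_e$ exactly when both occurrences are selected. By the definition of $M(t)$, the selected set is therefore good if and only if the first vertex of every~$D_e$ belongs to~$M(t)$.

Finally, if $u\in D_e$ and $v\in D_{e'}$ with $e<e'$, then $M(u)\subsetneq B_{<e'}\subseteq M(v)$. So $D_1,\dots,D_q$ are visited in this order, and the earliest vertex of $M(z_e)\sd M(t)$ is the first vertex of~$D_e$. Thus~$z_e$ precedes~$t$ if and only if this vertex belongs to $M(t)$. The claim follows.

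\begin{claim}
\label{claim-triangle}
$G^+$ is a simple-triangle graph.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-triangle}.}
We apply Lemma~\ref{lem-triangle} to~$G^+$, keeping the layer numbers of~$G$. Let~$X$ consist of all vertices $a_{j,p}$, $x_e$, $x'_e$, and~$w_e$. The nonroot vertices of the pendant path, the vertex~$s$, and the vertices of~$L_1$ have $M(v)=\emptyset$, and for them we take $P(v)=Q(v)=\emptyset$.

Let~$\rho_1$ list $A_1,\dots,A_m$, each in the order $(a_{j,1},a_{j,2},a_{j,3},b_j)$, and let~$\tau_1$ be its restriction to~$X$. The sets $M(x_e)$ and $M(x'_e)$ are prefixes of~$\rho_1$. Each set $M(y_e)$ or $M(y'_e)$ is obtained, for suitable~$j$ and~$p$, from the prefix of~$\rho_1$ ending with~$b_j$ by removing the suffix of~$\tau_1$ starting with~$a_{j,p}$. For $e\leq m$ we take $(j,p)=(e,1)$.

Let~$\rho_2$ list $B_1,\dots,B_q$, each in the order $(x_e,y_e)$ or $(x_e,x'_e,y'_e,y_e)$, and let~$\tau_2$ be its restriction to~$X$. Then $M(w_e)$ is a prefix of~$\rho_2$. The set $M(v_e)$ is the prefix ending with~$y_e$ minus the suffix of~$\tau_2$ starting with~$x_e$. The set $M(v'_e)$ is the prefix ending with~$y'_e$ minus the suffix starting with~$x'_e$.

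Let $\tau_3=(w_1,\dots,w_m,w_q,w_{q-1},\dots,w_{m+1})$. Let~$\pi$ list the sets $V_{m+1},\dots,V_q$ and then $V_m,V_{m-1},\dots,V_1$, and let~$\rho_3$ be~$\tau_3$ followed by~$\pi$. Expanding the definition gives
\[
M(z_e)=\begin{cases}
\{w_h:h<e\}\cup\bigcup_{h\geq e}V_h&\text{if }e\leq m,\\[2pt]
\{w_h:h\leq m\text{ or }h\geq e\}\cup\bigcup_{m<h<e}V_h&\text{if }e>m.
\end{cases}
\]
Each of these sets, and also $M(t)$, is the union of a prefix of~$\tau_3$ and a prefix of~$\pi$. It is therefore a prefix of~$\rho_3$ minus a suffix of~$\tau_3$. Since $L_4\cap X=\emptyset$, all hypotheses of Lemma~\ref{lem-triangle} hold, with~$\rho_4$ arbitrary. This proves the claim.
\smallskip

As $\{s\}\cup L_1$ is a clique, an LBFS from~$s$ can visit~$L_1$ in any order, and so can select any set of occurrences. By Claim~\ref{claim-good} and Lemma~\ref{lem-start}, the vertex~$t$ is an LBFS-end vertex of~$G^+$ if and only if~$\varphi$ is satisfiable. Together with Claim~\ref{claim-triangle}, this proves the theorem.
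\end{proof}

A BFS from a fixed vertex is unaffected by edges inside layers. Hardness for BFS can therefore be derived from the result of Charbit, Habib, and Mamcarz~\cite{CHM14} on general graphs by turning the layers into cliques. Lemma~\ref{lem-bfs} gives a short direct proof.

\begin{theorem}
\label{thm-bfs}
\prob{EVP-BFS} is NP-complete on cocomparability graphs.
\end{theorem}

\begin{proof}
Take an instance of \prob{3-SAT} with variables $x_1,\dots,x_\nu$ and clauses $C_1,\dots,C_m$. Let $L_0=\{s\}$ and $L_{\nu+2}=\{t,c_1,\dots,c_m\}$, and put a vertex~$r$ in~$L_{\nu+1}$. For each of the two literals~$\lambda$ of each variable~$x_i$, create a path $(\lambda^i,\dots,\lambda^{\nu+1})$ with $\lambda^h\in L_h$, and call~$\lambda^i$ the \emph{head} of~$\lambda$. Join~$s$ to the heads in~$L_1$, join all pairs of heads in consecutive layers, and join~$r$ to~$t$ and to the heads in~$L_\nu$. Join~$\lambda^{\nu+1}$ to~$c_j$ whenever $\lambda\in C_j$. Finally, make every layer a clique. This gives a clique chain~$G$, and~$G^+$ is a cocomparability graph by Property~\ref{ppt-chain}.

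The vertices whose shadows contain~$t$ are~$s$, the heads,~$r$, and~$t$. Thus the shortest $s$-$t$ paths correspond to the ways of choosing one literal of each variable. We have $\gain(s)=\gain(r)=\emptyset$, and the gain of the head of~$\lambda$ is $\{c_j:\lambda\in C_j\}$. By Lemmas~\ref{lem-start} and~\ref{lem-bfs}, the vertex~$t$ is a BFS-end vertex of~$G^+$ if and only if the formula is satisfiable.
\end{proof}

\subsection{MCS and MNS}

The next two reductions read a truth assignment off the first round. This idea is due to Beisegel~et~al.~\cite{BDK19}, who used it for MNS on weakly chordal graphs. The device of keeping clause vertices out of the first round by a vertex~$b$ with $N(b)\subseteq N(t)\cup\{t\}$, which appears in Theorem~\ref{thm-mns}, is also theirs. The additional difficulty here is that~$H$ must be transitively orientable.

\begin{theorem}
\label{thm-mcs}
\prob{EVP-MCS} is NP-complete on co-bipartite graphs, and hence on cocomparability graphs.
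\end{theorem}

\begin{proof}
Given an instance of \prob{Monotone 3-SAT}, we construct~$H$ as follows.
\begin{itemize}
\item For each variable~$x$, create two adjacent literal vertices~$x$ and~$\bar x$.
\item For each clause, create four clause vertices, each adjacent to the literals of the clause.
\item For each sign $\epsilon\in\{+,-\}$, create adjacent vertices~$b^\epsilon$ and~$p^\epsilon$. Join~$b^\epsilon$ to all vertices of clauses of sign~$\epsilon$, and attach five leaves to~$p^\epsilon$.
\item Create a vertex~$t$ and attach four leaves to it.
\end{itemize}
The positive literals, the vertices of negative clauses, $b^+$, $p^-$, the five leaves at~$p^+$, and~$t$ form one side of a bipartition of~$H$. Since~$H$ is disconnected, its complement~$G$ is connected.

Suppose that the formula has a satisfying assignment. First visit the true literals,~$p^+$,~$p^-$, and the leaves at~$t$. They are independent in~$H$, so each is visited with $\miss(v)=\emptyset$. From now on, every unvisited vertex has $|\miss(v)|\geq1$. Next visit the false literals,~$b^+$,~$b^-$, and the leaves at~$p^+$ and~$p^-$. They too are independent in~$H$, and each is visited with $|\miss(v)|=1$. What remains is the set consisting of~$t$ and the clause vertices, which is independent in~$H$. Here $|\miss(t)|=4$, and $|\miss(c)|\leq4$ for each clause vertex~$c$. Visiting these vertices by nondecreasing $|\miss(v)|$, we can finish with~$t$.

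Conversely, take an MCS ordering that ends with~$t$. Since $|N_H(t)|=4$, every vertex has at most four earlier $H$-neighbors. By Property~\ref{ppt-round}~(i),~$R_1$ is a maximal independent set of~$H$. If $p^\epsilon\notin R_1$, its five leaves would be in~$R_1$ and would precede it. So $p^\epsilon\in R_1$ and $b^\epsilon\notin R_1$. If one vertex of a clause of sign~$\epsilon$ were in~$R_1$, then all four would be, by maximality, and~$b^\epsilon$ would have five earlier $H$-neighbors. Thus no clause vertex is in~$R_1$. Each clause vertex therefore has an $H$-neighbor in~$R_1$, and this neighbor must be a literal. As~$R_1$ contains no two complementary literals, the formula is satisfiable.
\end{proof}

\begin{theorem}
\label{thm-mns}
\prob{EVP-MNS} is NP-complete on cocomparability graphs.
\end{theorem}

\begin{proof}
Take an instance of \prob{Monotone 3-SAT} with variables $x_1,\dots,x_\nu$, a set~$C^+$ of positive clauses, and a set~$C^-$ of negative clauses. The vertices of~$G$ are the clauses, three vertices $x_i,\bar x_i,o_i$ for each $i\in[\nu]$, and eight vertices $s,s',d,d',y,y',b,t$. Let $A=\{s,d\}\cup C^+$ and $A'=\{s',d'\}\cup C^-$. We define~$\prec$ by the following relations:
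\begin{itemize}
\item $a\prec b\prec a'$ and $a\prec a'$ for all $a\in A$ and $a'\in A'$;
\item $s\prec t\prec s'$, \ $s\prec y'\prec d'$, and $d\prec y$;
\item $\bar x_i\prec x_i$, \ $o_i\prec x_i$, \ $o_i\prec y$, and $o_i\prec s'$ for all $i\in[\nu]$;
\item $c\prec x_i$ if the variable~$x_i$ occurs in $c\in C^+$, and $o_i\prec c$ if it occurs in $c\in C^-$.
\end{itemize}
Only~$b$,~$t$, and~$y'$ have both a predecessor and a successor. Their predecessors are in~$A$ and their successors are in~$A'$, so~$\prec$ is a strict partial order. Let~$G$ be its incomparability graph. We have
\begin{align*}
N_H(t)&=\{s,s'\},& N_H(b)&=A\cup A',\\
N_H(s)&=A'\cup\{b,t,y'\},& N_H(s')&=A\cup\{b,t,o_1,\dots,o_\nu\},\\
N_H(d)&=A'\cup\{b,y\},& N_H(d')&=A\cup\{b,y'\}.
\end{align*}
In~$G$, the vertex~$t$ is adjacent to all other vertices except~$s$ and~$s'$, and these two are adjacent to~$y$. So~$G$ is connected.

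Given a satisfying assignment, we search in five stages.
\begin{enumerate}
\item[(1)] Visit~$s$,~$y$, the vertex~$x_i$ for each true variable, and the vertex~$\bar x_i$ for each false variable. These vertices are pairwise incomparable. Every other vertex is comparable with one of them, because the positive clauses are satisfied. Hence no set $\miss(v)$ is equal to~$\emptyset$ or to~$\{s'\}$ from now on.
\item[(2)] Visit~$s'$ and~$y'$. Each has $\miss(v)=\{s\}$ and is thus unbeaten.
\item[(3)] Visit~$o_i$ for each false variable. Here $\miss(o_i)=\{y,s'\}$. No set $\miss(v)$ equals~$\{y\}$, since $N_H(y)\subseteq N_H(s')$. So~$o_i$ is unbeaten.
\item[(4)] Visit~$b$, for which $\miss(b)=\{s,s'\}$. The other unvisited $H$-neighbors of~$s$ are~$t$,~$d'$, and the negative clauses. Their sets $\miss(v)$ contain~$s'$,~$y'$, and some~$o_i$, respectively. So no set $\miss(v)$ equals~$\{s\}$, and~$b$ is unbeaten.
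\item[(5)] Now $\miss(t)=\{s,s'\}$. Since $N_H(s)\cap N_H(s')=\{b,t\}$, the vertex~$t$ can never beat any remaining vertex. Repeatedly visit a vertex whose set $\miss(v)$ is inclusion-minimal among the unvisited vertices other than~$t$, and finally visit~$t$.
\end{enumerate}

Conversely, take an MNS ordering that ends with~$t$. Let $u\in\{s,s',b\}$. Then $N_H(t)\setminus\{u\}\subseteq N_H(u)$, so $\miss(t)\subseteq\miss(u)$ just before~$u$ is visited. Equality must hold, and hence~$u$ precedes all its $H$-neighbors outside $\{s,s'\}$. In particular,~$s$ precedes~$b$ and~$y'$, the vertex~$s'$ precedes~$b$ and every~$o_i$, and~$b$ precedes all vertices of $F=C^+\cup C^-\cup\{d,d'\}$.

A vertex with an earlier $H$-neighbor is not in~$R_1$. Thus~$R_1$ contains none of~$b$,~$y'$, the vertices~$o_i$, and the vertices of~$F$. By Property~\ref{ppt-round}~(i), each of these vertices has an $H$-neighbor in~$R_1$. For~$d'$ the only candidate is~$s$, so $s\in R_1$ and $s'\notin R_1$. For~$d$ the only remaining candidate is~$y$, so $y\in R_1$. For $c\in C^+$ the only candidates are its variables. Hence, if we set~$x_i$ to true exactly when $x_i\in R_1$, all positive clauses are satisfied.

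Let $c\in C^-$. Just before~$b$ is visited,~$c$ is unvisited, $\miss(b)=\{s,s'\}$, and $\miss(c)$ consists of~$s$ and the visited vertices~$o_i$ with $o_i\prec c$. As~$c$ does not beat~$b$, some $o_i\prec c$ precedes~$b$. Just before this~$o_i$ is visited,~$d$ is unvisited and $\miss(d)=\{y,s'\}\subseteq\miss(o_i)$. As~$d$ does not beat~$o_i$, the vertex~$x_i$ is unvisited at that moment. Since $o_i\notin R_1$, we conclude that $x_i\notin R_1$. So~$x_i$ is false, and~$c$ is satisfied.
\end{proof}

\subsection{LDFS}

For LDFS we use all of the rounds. A long chain forces many rounds, and~$t$ has exactly as many $H$-neighbors as it needs to stay out of all but the last one.

\begin{theorem}
\label{thm-ldfs}
\prob{EVP-LDFS} is NP-complete on cocomparability graphs.
\end{theorem}

\begin{proof}
Take an instance of \prob{Set Splitting} with ground set~$U$, and index its subsets as $S_3,\dots,S_q$, where $q\geq3$. We start with the following disjoint chains of a partial order~$\prec$, which we call \emph{strands}:
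\begin{itemize}
\item a chain~$Z$ with $q+1$ elements;
\item for $(i,j)=(1,2)$ and for all $3\leq i<j\leq q$, a chain with~$i$ elements whose least element is~$f_{i,j}$;
\item for each $u\in U$, a chain $u\prec u'$, called the \emph{pair} of~$u$.
\end{itemize}
We add elements $t,b_1,\dots,b_q$. We let $t\prec b_j$ for all $j\in[q]$, let $f_{i,j}\prec b_j$ whenever~$f_{i,j}$ exists, and let $u\prec b_j$ for all $j\geq3$ and $u\in S_j$. Each added relation leads from a minimal element to a maximal one, so~$\prec$ is a partial order. Its incomparability graph~$G$ is connected, since~$Z$ is a component of~$H$. The theorem follows from the next two claims.

\begin{claim}
\label{claim-sound}
If an LDFS ordering of~$G$ ends with~$t$, then the sets $S_3,\dots,S_q$ can be split.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-sound}.}
The elements of~$Z$ lie in distinct rounds, so $\rd(t)\geq q+1$. We have $N_H(t)=\{b_1,\dots,b_q\}$. By Property~\ref{ppt-round}~(ii), each of the rounds $R_1,\dots,R_q$ therefore contains exactly one vertex~$b_j$.

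We show by induction that $\rd(b_j)=j$. Assume that $\rd(b_h)=h$ for all $h<j$, so that $\rd(b_h)\geq j$ for all $h\geq j$. A vertex~$f_{i,j}$ has only $i-1$ $H$-neighbors other than~$b_j$, and $\rd(b_j)>i$. It cannot have $H$-neighbors in all of $R_1,\dots,R_i$, so $\rd(f_{i,j})\leq i<j$. If $j\geq3$, then none of $b_3,\dots,b_q$ lies in $R_1\cup R_2$. In this case each $u\in U$ has at most one $H$-neighbor in $R_1\cup R_2$, namely~$u'$, and so $\rd(u)\leq2$. Since also $\rd(t)>j$, the vertex~$b_j$ has no $H$-neighbor in~$R_j$. Hence $\rd(b_j)=j$.

Let $j\geq3$. The vertex~$b_j$ has $H$-neighbors in all of $R_1,\dots,R_{j-1}$. As $U\subseteq R_1\cup R_2$, the $j-3$ rounds $R_3,\dots,R_{j-1}$ use up all $j-3$ vertices~$f_{i,j}$. So~$S_j$ meets both~$R_1$ and~$R_2$, and $(U\cap R_1,U\cap R_2)$ is the required partition.

\begin{claim}
\label{claim-complete}
If both parts of a partition $(U_1,U_2)$ of~$U$ meet every~$S_j$, then some LDFS ordering of~$G$ ends with~$t$.
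\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-complete}.}
We distribute the vertices into blocks $1,\dots,q+1$. A strand with~$i$ elements puts one element into each of the blocks $1,\dots,i$. We do this so that~$f_{i,j}$ is in block~$i$, the elements of~$U_1$ are in block~$1$, and the elements of~$U_2$ are in block~$2$. We put~$b_h$ into block~$h$ and~$t$ into block $q+1$.

Order the strands by nonincreasing size, with the pairs of~$U_2$ before the pairs of~$U_1$. Visit the blocks in increasing order. Within a block, visit the strand elements in the order of their strands, and then visit~$b_h$ or~$t$. This ordering ends with~$t$. It remains to check that, when a vertex $v\neq t$ of block~$h$ is about to be visited, no other unvisited vertex~$w$ beats it. For this it suffices that $\miss(v)\subseteq\miss(w)$, or that~$w$ has a \emph{witness}, by which we mean a vertex of $\miss(w)$ later than all vertices of $\miss(v)$. Block~$1$ is independent in~$H$, so $\miss(v)=\emptyset$ if $h=1$. Let $h\geq2$.

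\begin{description}
\item[Case 1:] $v$ belongs to a strand~$K$.

Then $|K|\geq h$, and $\miss(v)$ is the set of elements of~$K$ in the blocks $1,\dots,h-1$. If $w\in K$, then $\miss(v)\subseteq\miss(w)$. The following visited vertices are later than all of $\miss(v)$: the elements of block $h-1$ in strands after~$K$, the vertex~$b_{h-1}$, and the elements of block~$h$ in strands before~$K$. If~$w$ is in another strand, that strand has at least~$h$ elements, so it contains one of these vertices, which is a witness. If $w=t$, then~$b_{h-1}$ is a witness.

Now let $w=b_j$, where $h\leq j\leq q$. If $h\geq4$ or $h=j=2$, then~$f_{h-1,j}$ is a witness, as its strand is shorter than~$K$. If $h=3$, an element of $S_j\cap U_2$ is a witness for the same reason. Finally, let $h=2$ and $j\geq3$. If~$K$ is the pair of an element of~$U_1$, then an element of $S_j\cap U_2$ is a witness. Otherwise, an element of $S_j\cap U_1$ is a witness.

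\item[Case 2:] $v=b_h$.

Then $\miss(v)$ consists of strand elements of the blocks $1,\dots,h-1$, and the rest of block~$h$ has been visited. If~$w$ is in a strand, the element of that strand in block~$h$ is a witness. If $w=b_j$ with $j>h$, then~$f_{h,j}$ is a witness for $h\geq3$, and an element of $S_j\cap U_2$ is a witness for $h=2$. If $w=t$, then~$b_{h-1}$ is a witness.
\end{description}
Thus the ordering is an LDFS ordering.
\end{proof}

\section{Polynomial-Time Algorithms for the \prob{EVP}}

In this section we give the two algorithms. We first complete the classification on cocomparability graphs by reducing the problem for DFS to $O(n^2)$ Hamiltonian path tests.

\begin{theorem}
\label{thm-dfs}
\prob{EVP-DFS} on cocomparability graphs can be solved in polynomial time.
\end{theorem}

\begin{proof}
Let~$G$ be the incomparability graph of~$\prec$. Put $W=N(t)$, $D=\{v:v\prec t\}$, and $U=\{v:t\prec v\}$. By transitivity, every predecessor of a vertex of~$D$ is in~$D$, every successor of a vertex of~$U$ is in~$U$, and~$G$ has no edge between~$D$ and~$U$. Call a path of $G-t$ \emph{covering} if it contains~$W$. A covering path can be shortened until both ends are in~$W$, and can then be extended by~$t$. So, by Lemma~\ref{lem-klm}, the vertex~$t$ is a DFS-end vertex if and only if a covering path exists.

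For $a,z\in W$, not necessarily distinct, let $D_a=D\cap N(a)$ and $U_z=U\cap N(z)$. Let~$G_{a,z}$ be obtained from the subgraph induced by $D_a\cup W\cup U_z$ by turning each of~$D_a$ and~$U_z$ into a clique. Let~$\prec'$ be the restriction of~$\prec$ to this vertex set, with all relations inside~$D_a$ and inside~$U_z$ deleted. If $u\prec'v\prec'w$, then $v\in W$. Hence $u\notin U$ and $w\notin D$, and so $u\prec'w$. Thus~$\prec'$ is a partial order, and~$G_{a,z}$ is its incomparability graph.

The algorithm accepts if and only if some~$G_{a,z}$ has a Hamiltonian path. By Lemma~\ref{lem-bump}, it runs in polynomial time. We now prove that it is correct.

Suppose that a covering path exists. By Lemma~\ref{lem-bump}, applied to the subgraph induced by its vertices, we may assume that it lists them in a linear extension of~$\prec$. Shorten it so that its first vertex~$a$ and its last vertex~$z$ are in~$W$. A vertex $v\in D$ on the path comes after~$a$, so $v\not\prec a$. Also $a\not\prec v$, because $a\notin D$. Hence $v\in D_a$. Symmetrically, every vertex of~$U$ on the path is in~$U_z$. Placing the unused vertices of~$D_a$ before~$a$ and those of~$U_z$ after~$z$ gives a Hamiltonian path of~$G_{a,z}$.

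Conversely, suppose that~$G_{a,z}$ has a Hamiltonian path. By Lemma~\ref{lem-bump}, we may assume that it is a linear extension of~$\prec'$. Delete everything before its first vertex of~$W$ and after its last vertex of~$W$. Consider a maximal segment of vertices outside~$W$, preceded by $u\in W$ and followed by $w\in W$. It lies entirely in~$D$ or entirely in~$U$. In the first case, its last vertex~$v$ is adjacent to~$w$. It is also adjacent to~$u$, since $v\not\prec u$ by the order of the path and $u\not\prec v$ because $u\notin D$. We replace the segment by~$v$. In the second case, we symmetrically replace the segment by its first vertex. After all replacements, every edge of the path has an end in~$W$ and is therefore an edge of~$G$. We have obtained a covering path.
\end{proof}

Lemma~\ref{lem-bfs} turns \prob{EVP-BFS} into the task of covering the last layer by gains along a shortest path. On $d$-trapezoid graphs only polynomially many partial covers can arise. Bounding the number of unions of neighborhoods across a cut is a known technique for such classes; see Belmonte and Vatshelle~\cite{BV13}.

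\begin{theorem}
\label{thm-dp}
\prob{EVP-BFS} on $d$-trapezoid graphs can be solved in $n^{O(d)}$ time, even if no representation is given.
\end{theorem}

\begin{proof}
For each vertex $s\neq t$, we perform the following steps, and we accept if some run accepts.
\begin{description}
\item[Step 1] Compute the layers $L_0,\dots,L_k$ from~$s$. If $t\notin L_k$, discard~$s$. Otherwise, compute all shadows and gains.
\item[Step 2] Set $\mathcal D(s)=\{\emptyset\}$. For $i=1,\dots,k-1$ and each $p\in L_i$, compute the family
\[
\mathcal D(p)=\{Y\cup\gain(p') : p'\in N(p)\cap L_{i-1},\ Y\in\mathcal D(p')\},
\]
storing each set only once.
\item[Step 3] Accept if $Y\cup\gain(p)=L_k\setminus\{t\}$ for some $p\in N(t)\cap L_{k-1}$ and $Y\in\mathcal D(p)$.
\end{description}
By induction, $\mathcal D(p)$ consists of the sets $\gain(p_0)\cup\dots\cup\gain(p_{i-1})$ over all shortest $s$-$p$ paths $(p_0,\dots,p_i)$. Correctness thus follows from Lemma~\ref{lem-bfs}.

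To bound the running time, let $\mathcal F=\{N(W)\cap L_k:W\subseteq L_{k-1}\}$. This family contains the empty set, is closed under unions, and contains the shadow of every vertex outside~$L_k$. The gains used in Step~2 are unions of such shadows. Hence $\mathcal D(p)\subseteq\mathcal F$ for all~$p$, and it suffices to prove that $|\mathcal F|\leq n^{2d}+1$.

Fix a representation of~$G$ and the associated order~$\prec$. Let $\emptyset\neq W\subseteq L_{k-1}$ and $z\in L_k\setminus N(W)$. The set $W\cup L_0\cup\dots\cup L_{k-2}$ induces a connected graph, and each of its vertices is comparable with~$z$. No edge joins a predecessor of~$z$ to a successor of~$z$. Therefore~$W$ consists only of predecessors or only of successors of~$z$. It follows that a vertex $z\in L_k$ is outside $N(W)$ if and only if
\[
\max_{u\in W}r_h(u)<l_h(z)\ \text{ for all }h\in[d]
\qquad\text{or}\qquad
r_h(z)<\min_{u\in W}l_h(u)\ \text{ for all }h\in[d].
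\]
So $N(W)\cap L_k$ is determined by~$2d$ numbers, each of which takes at most~$n$ values. The case $W=\emptyset$ contributes at most one more set.
\end{proof}

\section{Conclusion}

We have shown that the end-vertex problem on cocomparability graphs is NP-complete for BFS, LBFS, LDFS, MCS, and MNS, and is polynomial-time solvable for DFS. The hardness results also hold for AT-free graphs. They extend to Scheffler's partial search order problem~\cite{Sch25}, which contains the end-vertex problem as a special case. In addition, Theorems~\ref{thm-lbfs} and~\ref{thm-dp} show that, unless P${}={}$NP, the problems for BFS and LBFS have different complexities on trapezoid graphs.

Several questions are left open. Our reduction for LBFS uses bases of positive length, so it does not decide the case of permutation graphs. We also do not know the complexity for LDFS, MCS, and MNS on trapezoid graphs. Finally, Theorem~\ref{thm-dfs} does not cover all AT-free graphs. By Lemma~\ref{lem-klm}, applied after adding a universal vertex, an algorithm for DFS on that class would also decide whether an AT-free graph has a Hamiltonian path.

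\end{document}
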